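# A short proof of Okada's criterion for the vanishing of $\sum f(n)/n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okada's criterion decides when $\sum_{n\ge1}f(n)/n$ vanishes for a periodic function $f$. We prove it in about a page, for algebraic-valued $f$, together with the variant of Chatterjee and Murty. After the standard application of Baker's theorem, the proof consists of one Möbius inversion, one difference quotient and one mean value computed in two ways. The Baker–Birch–Wirsing theorem is not used, and follows in two lines.

## 1. The theorem

Throughout, $q\ge2$, and $f:\mathbb Z\to\overline{\mathbb Q}$ has period $q$ and satisfies $\sum_{r=1}^q f(r)=0$. The partial sums of $f$ are bounded, so
$$L(s,f)=\sum_{n\ge1}\frac{f(n)}{n^s}$$
converges and is continuous for real $s>0$.

Let $U=\{1\le a\le q:(a,q)=1\}$. Let $M$ be the set of positive integers, including $1$, all of whose prime factors divide $q$. Write $f_a(n)=f(an)$, and let $v_p$ be the $p$-adic valuation. For a prime $p\mid q$ put
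$$\varepsilon(r,p)=\begin{cases}v_p(r)&\text{if }v_p(r)<v_p(q),\\[2pt] v_p(q)+\dfrac1{p-1}&\text{otherwise.}\end{cases}$$
Consider the conditions
$$\sum_{m\in M}\frac{f(am)}m=0\quad\text{for every }a\in U,\tag{A}$$
$$\sum_{a\in U}\sum_{m\in M}\frac{f(am)\log m}m=0,\tag{B}$$
$$\sum_{r=1}^q f(r)\,\varepsilon(r,p)=0\quad\text{for every prime }p\mid q.\tag{C}$$

**Theorem.** *Suppose that the cyclotomic polynomial $\Phi_q$ is irreducible over $K=\mathbb Q(f(1),\dots,f(q))$. Then $L(1,f)=0$ if and only if* (A) *and* (B) *hold. Moreover,* (B) *is equivalent to* (C).

For $K=\mathbb Q$, these two assertions are Theorems 3 and 4 of Chatterjee and Murty [4]. In their notation the left side of (B) is $\varphi(q)\sum_{b\in M}(f_b,\chi_0)\,b^{-1}\log b$. They restrict (C) to $(r,q)>1$, which changes nothing, since $\varepsilon(r,p)=0$ for $r\in U$.

For general $K$, the criterion "(A) and (C)" is Okada's [6, 7], in the form given by Saradha and Tijdeman [8].

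### Earlier proofs

Baker, Birch and Wirsing [2] treated functions with $f(r)=0$ whenever $1<(r,q)<q$. Okada reduced the general case to their theorem by explicit rearrangements (see the account in [3]). Bharadwaj [3] obtained a differently formulated criterion for rational $f$ by decomposing according to conductors, again using the Baker–Birch–Wirsing theorem. Chatterjee, Murty and Pathak [5] studied arbitrary algebraic values through Bass's theorem on relations among cyclotomic numbers.

The simplest earlier proof of the Theorem that I know is the one in [4], for rational $f$. It expands each $f_m$ in Dirichlet characters, computes Laurent expansions at $s=1$, treats the principal and non-principal characters separately, and then inverts the character expansion. It passes from (B) to (C) by counting solutions of congruences, case by case, over several pages.

### What is new

The statement is known. The contribution is the proof, which makes three changes.

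1. The sum in (A) is obtained directly from the series $L(s,f_a)$ by sieving out the primes not dividing $q$. The resulting identity (1) replaces the character decomposition of $f$ and its inversion.
2. Because (A) is proved first, the Laurent expansions reduce to a single difference quotient. This gives the necessity and the sufficiency of (B) at once.
3. The congruence counting is replaced by computing the mean value of $f(n)v_p(n)$ in two ways.

Step 1 below is the conjugation argument of [2], which we prove in full. The factorisation of an integer as an element of $M$ times an integer prime to $q$ is also used in [4]. The description of $\varepsilon(r,p)$ as a mean value reinterprets a formula of Okada, recorded in [4, Lemma 1].

### Results used

We use two classical theorems, both of which are also used in [4]. No result of [2]–[8] is assumed.

**Baker's theorem** [1, Theorem 2.1]. *Logarithms of non-zero algebraic numbers that are linearly independent over $\mathbb Q$ are linearly independent over $\overline{\mathbb Q}$.*

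**Dirichlet's theorem** [9, Chapter VI]. *$L(1,\chi)\ne0$ for every non-principal Dirichlet character $\chi$.*

## 2. The proof

For $a\in U$ put
$$G_a(s)=\sum_{m\in M}\frac{f(am)}{m^s}.$$
Since $\sum_{m\in M}m^{-s}=\prod_{p\mid q}(1-p^{-s})^{-1}$, this series converges absolutely for $s>0$ and may be differentiated term by term. Condition (A) says that every $G_a(1)$ is $0$. Condition (B) says that $\sum_{a\in U}G_a'(1)=0$.

**Step 1. If $L(1,f)=0$, then $L(1,f_a)=0$ for all $a\in U$.**

Let $\zeta=e^{2\pi i/q}$, and let $z$ run over the $q$-th roots of unity other than $1$. Since $f$ has mean zero, Fourier inversion gives $f(n)=\sum_z c_zz^n$ with $c_z\in K(\zeta)$.

By irreducibility there is a $K$-automorphism $\sigma$ of $K(\zeta)$ with $\sigma(\zeta^a)=\zeta$. Then $f(an)=\sigma(f(an))=\sum_z\sigma(c_z)z^n$. With $\ell_z=\sum_{n\ge1}z^n/n=-\log(1-z)$, we get
$$L(1,f)=\sum_z c_z\ell_z,\qquad L(1,f_a)=\sum_z\sigma(c_z)\ell_z.$$
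Choose a maximal $\mathbb Q$-linearly independent subset $\{\lambda_j\}$ of the $\ell_z$, and write $\ell_z=\sum_jt_{zj}\lambda_j$ with $t_{zj}\in\mathbb Q$. If $L(1,f)=0$, Baker's theorem gives $\sum_zc_zt_{zj}=0$ for every $j$. Applying $\sigma$ gives $\sum_z\sigma(c_z)t_{zj}=0$ for every $j$, so $L(1,f_a)=0$.

**Step 2. If $L(1,f_a)=0$ for all $a\in U$, then (A) holds.**

The sum of $\mu(d)$ over the divisors $d$ of $n$ that are prime to $q$ is $1$ if $n\in M$, and $0$ otherwise. Hence, for $s>1$,
$$G_a(s)=\sum_{(d,q)=1}\frac{\mu(d)}{d^s}L(s,f_{ad})=\sum_{b\in U}L(s,f_{ab})\sum_{d\equiv b\ (\mathrm{mod}\ q)}\frac{\mu(d)}{d^s}.\tag{1}$$
The inner sum equals $\varphi(q)^{-1}\sum_{\chi\bmod q}\overline{\chi}(b)/L(s,\chi)$. It stays bounded as $s\to1^+$, by Dirichlet's theorem and because $L(s,\chi_0)\ge1$ for the principal character $\chi_0$. Every $L(s,f_{ab})$ tends to $0$. So $G_a(1)=0$.

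**Step 3. If (A) holds, then $L(1,f)=0$ is equivalent to (B).**

The positive integers are partitioned by the arithmetic progressions
$$P_{a,m}=\{m(a+qk):k\ge0\},\qquad a\in U,\ m\in M,$$
and $f$ equals $f(am)$ on $P_{a,m}$. Thus, for $s>1$,
$$L(s,f)=\sum_{a\in U}\frac{G_a(s)}{s-1}\cdot\sum_{k\ge0}\frac{s-1}{(a+qk)^s}.$$
Let $s\to1^+$. The first factor tends to $G_a'(1)$, by (A). The second tends to $1/q$, by comparison with an integral. Therefore
$$L(1,f)=\frac1q\sum_{a\in U}G_a'(1)=-\frac1q\sum_{a\in U}\sum_{m\in M}\frac{f(am)\log m}m.\tag{2}$$
Steps 1–3 prove the first assertion of the Theorem.

**Step 4. (B) is equivalent to (C).**

Fix a prime $p\mid q$. We compute the mean value $\lim_{N\to\infty}N^{-1}\sum_{n\le N}f(n)v_p(n)$ in two ways.

First split the integers into the progressions $P_{a,m}$. The progression $P_{a,m}$ has density $1/(qm)$, and on it $f(n)v_p(n)=f(am)v_p(m)$.

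Next split them into residue classes modulo $q$. On the class of $r$, the mean of $v_p$ is $\varepsilon(r,p)$. Indeed, put $e=v_p(q)$. If $v_p(r)<e$, then $v_p$ is constant on the class. Otherwise every member is divisible by $p^e$, and a proportion $p^{-j}$ is divisible by $p^{e+j}$, so the mean is $e+\sum_{j\ge1}p^{-j}=e+1/(p-1)$.

At most $N/d$ integers in $[1,N]$ are divisible by $d$. So in both computations the limit may be taken term by term, by dominated convergence with the majorants $\sum_{m\in M}v_p(m)/m$ and $\sum_jp^{-j}$. Multiplying the two answers by $q$ gives
$$\sum_{a\in U}\sum_{m\in M}\frac{f(am)v_p(m)}m=\sum_{r=1}^qf(r)\varepsilon(r,p).\tag{3}$$
Since $\log m=\sum_{p\mid q}v_p(m)\log p$ for $m\in M$, the left side of (B) equals
$$\sum_{p\mid q}\log p\,\sum_{r=1}^qf(r)\varepsilon(r,p).$$
The numbers $\log p$ are linearly independent over $\mathbb Q$ by unique factorisation, hence over $\overline{\mathbb Q}$ by Baker's theorem. So (B) is equivalent to (C). ∎

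## 3. Consequences

The proof of the Theorem is complete. This section recovers the other main results of [4].

**Corollary 1** (Baker–Birch–Wirsing). *Suppose that $\Phi_q$ is irreducible over $K$, that $f(r)=0$ whenever $1<(r,q)<q$, and that $L(1,f)=0$. Then $f=0$.*

*Proof.* Condition (C) reads $f(q)\varepsilon(q,p)=0$, so $f(q)=0$. Then (A) reads $f(a)=0$ for every $a\in U$. ∎

Write $f^\pm(n)=\tfrac12\big(f(n)\pm f(-n)\big)$ for the even and odd parts of $f$.

**Corollary 2** ([4, Theorem 2] when $K=\mathbb Q$). *If $\Phi_q$ is irreducible over $K$, then $L(1,f)=0$ if and only if $L(1,f^+)=L(1,f^-)=0$.*

*Proof.* Apply Step 1 with $a=q-1$. The converse follows from $f=f^++f^-$. ∎

**Corollary 3** (additive form of [4, Theorem 1]). *Let $(\omega_k)$ be a $\mathbb Q$-basis of $K(\zeta)$, and write $c_z=\sum_kc_{z,k}\,\omega_k$ with $c_{z,k}\in\mathbb Q$. Then $L(1,f)=0$ if and only if $\sum_zc_{z,k}\log(1-z)=0$ for every $k$, with principal logarithms.*

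*Proof.* If $L(1,f)=0$, the relations $\sum_zc_zt_{zj}=0$ of Step 1 hold; their derivation did not use irreducibility. Taking coordinates gives $\sum_zc_{z,k}t_{zj}=0$ for all $j$ and $k$, so $\sum_zc_{z,k}\ell_z=0$. Conversely, multiply these last equations by $\omega_k$ and add. ∎

*Remark.* Theorem 1 of [4] states this condition multiplicatively, as $\prod_z(1-z)^{c_{z,k}}=1$. That form is necessary but not sufficient. Take $f=8\chi_4$, where $\chi_4$ is the non-principal character modulo $4$, and use the basis $1,i$. Then $c_{\pm i}=\mp4i$ and $c_{-1}=0$. The two products are $1$ and $(1+i)^4/(1-i)^4=1$, yet $L(1,f)=2\pi$. A problem with branches of the logarithm in [4] was already noted in [5]. The proof in Section 2 never exponentiates, so it is unaffected.

## 4. Arbitrary algebraic values

Irreducibility was used only in Step 1. A small change there gives a test by explicit linear equations for every algebraic-valued $f$. This is the setting of [5], but Bass's theorem is not needed. The cotangent condition for the odd part goes back to [2]; see also [5, §3].

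**Proposition.** *With no hypothesis on $K$, we have $L(1,f)=0$ if and only if $f^+$ satisfies* (A) *and* (C), *and*
$$\sum_{r=1}^{q-1}f(r)\cot\frac{\pi r}q=0.$$

*Proof.* The partial fraction expansion of the cotangent gives
$$L(1,f^-)=\frac12\lim_{N\to\infty}\sum_{0<|n|\le N}\frac{f(n)}n=\frac{\pi}{2q}\sum_{r=1}^{q-1}f(r)\cot\frac{\pi r}q.$$
So sufficiency follows from Steps 3 and 4 applied to $f^+$.

Conversely, suppose that $L(1,f)=0$. As in Step 1, the vector $(c_z)$ solves the rational linear system $\sum_zc_zt_{zj}=0$. It is therefore a $\overline{\mathbb Q}$-linear combination of integer solutions $(k_z)$.

Each integer solution satisfies $\sum_zk_z\ell_z=0$, hence $\prod_z(1-z)^{k_z}=1$. Conjugating over $\mathbb Q$ and taking logarithms of absolute values gives $\sum_zk_z\log|1-z^a|=0$ for all $a\in U$. Since $f^+(an)=\frac12\sum_zc_z(z^{an}+z^{-an})$, it follows that
$$L\big(1,(f^+)_a\big)=-\sum_zc_z\log|1-z^a|=0\qquad(a\in U).$$
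Steps 2–4 now give (A) and (C) for $f^+$. Finally, $L(1,f^-)=L(1,f)-L(1,f^+)=0$, which is the cotangent condition. ∎

## References

[1] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[2] A. Baker, B. J. Birch and E. A. Wirsing, On a problem of Chowla, *J. Number Theory* **5** (1973), 224–236.

[3] A. Bharadwaj, On primitivity and vanishing of Dirichlet series, arXiv:2204.03674.

[4] T. Chatterjee and M. Ram Murty, Non-vanishing of Dirichlet series with periodic coefficients, *J. Number Theory* **145** (2014), 1–21; arXiv:1405.6982.

[5] T. Chatterjee, M. Ram Murty and S. Pathak, A vanishing criterion for Dirichlet series with periodic coefficients, arXiv:1809.01841.

[6] T. Okada, On a certain infinite series for a periodic arithmetical function, *Acta Arith.* **40** (1982), 143–153.

[7] T. Okada, Dirichlet series with periodic algebraic coefficients, *J. London Math. Soc.* (2) **33** (1986), 13–21.

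[8] N. Saradha and R. Tijdeman, On the transcendence of infinite sums of values of rational functions, *J. London Math. Soc.* (2) **67** (2003), 580–592.

[9] J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.
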